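# Noncommutative maximal ergodic inequalities via an obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hong, Liao and Wang on ball averages for actions of doubling groups on semifinite von Neumann algebras. The weak type $(1,1)$ inequality follows from Banach's fixed point theorem in $L_2$ and the triangle inequality in the group. No dyadic system, martingale, transference principle, heat kernel bound or earlier maximal inequality is needed. The strong type inequalities and the individual ergodic theorem are then derived in full. For $1\le p<2$ the convergence is bilaterally almost uniform. The almost uniform convergence originally stated in this range is false, as an example adapted from Hong and Ricard shows.

## 1. Introduction

Individual ergodic theory on von Neumann algebras began with Lance [14]. For a single positive operator, Yeadon [18] proved the weak type $(1,1)$ maximal inequality, and Junge and Xu [13] proved the $L_p$ inequalities. Hong, Liao and Wang [10] extended these results to ball averages on groups with a doubling metric. The purpose of this paper is to give an elementary proof of their theorem.

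Let $G$ be a locally compact group with a right Haar measure $m$ and a measurable left invariant metric $d$. Write $|s|=d(1_G,s)$ and $B_r=\{s:|s|\le r\}$, and suppose that $0<m(B_r)<\infty$. The *doubling condition* is
$$m(B_{2r})\le K\,m(B_r),\qquad r>0. \tag{1.1}$$
The balls are *asymptotically invariant* if
$$\lim_{r\to\infty}\frac{m(B_rt\,\triangle\, B_r)}{m(B_r)}=0,\qquad t\in G. \tag{1.2}$$
Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. For an action $\alpha$ of $G$, put
$$A_rx=\frac1{m(B_r)}\int_{B_r}\alpha_sx\,dm(s).$$

**Theorem 1.1.** *Assume (1.1), and let $\alpha$ be a w\*-continuous action of $G$ on $\mathcal M$ by $\tau$-preserving automorphisms.*

1. *The family $(A_r)_{r>0}$ is of weak type $(1,1)$ with constant $64K^3$, and of strong type $(p,p)$ for $1<p<\infty$.*
2. *Assume also (1.2), and let $x\in L_p(\mathcal M)$. As $r\to\infty$, $A_rx$ converges almost uniformly if $2\le p<\infty$, and bilaterally almost uniformly if $1\le p<2$.*

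This is [10, Theorem 1.1] with one necessary correction: almost uniform convergence is asserted there for $1\le p<2$ as well. Hong and Ricard [11] later showed that such convergence can fail for the one-sided averages of an automorphism. We adapt their example to the exact hypotheses of Theorem 1.1. Thus every assertion of [10, Theorem 1.1] is either proved or disproved below.

**Proposition 1.2.** *For $G=\mathbb Z$ with its usual metric, there are $(\mathcal M,\tau)$ and $\alpha$ as in Theorem 1.1, and a positive $x\in\bigcap_{1\le p<2}L_p(\mathcal M)$, such that $(A_nx)_{n\ge1}$ does not converge almost uniformly.*

The proof in [10] transfers the problem to operator-valued functions on $G$. It then dominates balls by the adjacent dyadic cubes of Hytönen and Kairema [12] and applies the martingale inequalities of Cuculescu and Junge. For groups of polynomial growth, [10] has two further arguments, one based on Gaussian bounds for random walks and one on Gromov's theorem.

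Two later methods apply to suitable subsequences of Følner sequences. Cadilhac and Wang [3] use quasi-tilings and a noncommutative Calderón–Zygmund decomposition. Chakraborty, Xia and Zacharias [5] dominate the averages by Cesàro means of one Markov operator and then appeal to [18] and [13].

The present proof of the weak type inequality has two ingredients.

(i) *An obstacle problem.* Let $T$ be a positive strict contraction of $L_2(\mathcal M)$ that does not increase the trace. The equation $y=x+T(y-\lambda)_+$ has a solution by the contraction principle. It yields
$$x=g+u-Tu,\qquad 0\le g\le\lambda,\quad u\ge0,$$
with $Tu\le\lambda$ after compression by a projection whose complement has trace at most $\|x\|_1/\lambda$.

(ii) *A tent function estimate.* Take $T=\sum_k2^{-k}A_{4^k}$, so that $I-T$ resembles a fractional Laplacian. If $\Phi$ is the average against a tent function at any of the scales $4^n$, then $\Phi(u-Tu)\le3Tu$.

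Together they give $\Phi x\le\lambda+3Tu$ at all scales at once, which is the maximal inequality.

In the commutative setting the decomposition in (i) is known. It is related to the filling scheme of Chacon and Ornstein [4], the equations of Brézis and Strauss [2], and the divisible sandpile [15]. Ouyang, Spector and Stockdale [16] used the fractional obstacle problem to prove a weak type bound for Riesz transforms, and an abstract version appears in [6]. The idea of attaching one Markov operator to all the averages is taken from [10, Section 4.3] and [5], although we never estimate its powers. What is added here is the operator form of (i) and its combination with (ii). The passage from the weak type inequality to the rest of Theorem 1.1 follows known lines [13, 7], and we include the proofs.

The same estimates handle actions on a single $L_p$-space, and hence the other theorem in the introduction of [10] (see Remark 5.3).

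**Theorem 1.3.** *Assume (1.1), and fix $1<p<\infty$. Let $\alpha$ be a strongly continuous, uniformly bounded action of $G$ on $L_p(\mathcal M)$ by positive maps. Then $(A_r)_{r>0}$ is of strong type $(p,p)$. If (1.2) holds, then $A_rx$ converges bilaterally almost uniformly as $r\to\infty$, for every $x\in L_p(\mathcal M)$.*

Section 2 fixes notation. Section 3 solves the obstacle problem, and Section 4 proves the maximal inequalities. Section 5 completes the proof of Theorem 1.1 and then proves Proposition 1.2 and Theorem 1.3.

## 2. Preliminaries

### 2.1. Noncommutative $L_p$-spaces and maximal inequalities

We write $L_p=L_p(\mathcal M)$, with positive cone $L_p^+$, and $e^\perp=1-e$ for a projection $e$. We use the following standard facts (see [8]).

- For projections, $\tau((\bigwedge_ke_k)^\perp)\le\sum_k\tau(e_k^\perp)$.
- For $z\ge0$, put $n_z(t)=\tau(\chi_{(t,\infty)}(z))$. Then $\|z\|_p^p=p\int_0^\infty t^{p-1}n_z(t)\,dt$. If $eze\le te$, then $n_z(t)\le\tau(e^\perp)$.
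- The $L_p$-norm is lower semicontinuous for convergence in measure. For $p<\infty$, bounded increasing sequences in $L_p^+$ converge in norm.

A family $(S_i)$ of positive maps is of *weak type $(1,1)$ with constant $C$* if, for all $x\in L_1^+$ and $\lambda>0$, there is a projection $e\in\mathcal M$ with
$$\tau(e^\perp)\le C\|x\|_1/\lambda,\qquad e(S_ix)e\le\lambda e\quad\text{for all }i.$$
It is of *strong type $(p,p)$* if each $x\in L_p^+$ admits $a\in L_p^+$ with $S_ix\le a$ for all $i$ and $\|a\|_p\le C\|x\|_p$. Every element of $L_p$ is a combination of four positive ones, so this is equivalent to boundedness from $L_p$ to $L_p(\mathcal M;\ell_\infty)$ [13, Section 2].

We say that $x_r\to x$ *almost uniformly* (a.u.) if for each $\varepsilon>0$ there is a projection $e$ with $\tau(e^\perp)<\varepsilon$ and $\|(x_r-x)e\|_\infty\to0$. Using $e(x_r-x)e$ instead defines *bilateral almost uniform* (b.a.u.) convergence.

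### 2.2. Actions

Until Section 5.3, $\alpha$ is as in Theorem 1.1. It extends to a strongly continuous action by positive isometries on each $L_p$ with $p<\infty$. For $\psi\in L_1(G)$, set
$$\alpha(\psi)x=\int_G\psi(s)\,\alpha_sx\,dm(s).$$
This map has norm at most $\|\psi\|_1$ on every $L_p$, and it is positive if $\psi\ge0$. Right invariance of $m$ gives
$$\alpha(\psi)\,\alpha_t=\alpha\big(\psi(\,\cdot\,t^{-1})\big). \tag{2.1}$$
From the metric we use only $|st|\le|s|+|t|$ and $|t^{-1}|=|t|$.

## 3. A noncommutative obstacle problem

**Lemma 3.1.** *Let $T$ be a positive linear map on $L_2$ with $\|T\|<1$, such that $\tau(Tu)\le\tau(u)$ for $u\in L_1^+\cap L_2$. Let $x\in L_1^+\cap L_2$ and $\lambda>0$. Then there are $g,u\in L_2^+$ and a projection $e$ such that*
$$x=g+u-Tu,\qquad g\le\lambda,\qquad e(Tu)e\le\lambda e,\qquad\tau(e^\perp)\le\|x\|_1/\lambda.$$

*Proof.* For $a\in L_2^+$, put $a'=(a-\lambda)_+$ and $a''=\min(a,\lambda)$. Then $a=a'+a''$ and $a'a''=\lambda a'$. Also $a'\in L_1$, because $a'\le a^2/\lambda$. For $a,b\in L_2^+$ we obtain
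$$\tau\big((a'-b')(a''-b'')\big)=\tau\big(a'(\lambda-b'')\big)+\tau\big(b'(\lambda-a'')\big)\ge0.$$
Expanding $\|(a'-b')+(a''-b'')\|_2^2$ therefore gives $\|a'-b'\|_2\le\|a-b\|_2$.

Thus $y\mapsto x+T(y')$ is a strict contraction of the complete metric space $L_2^+$. Let $y$ be its fixed point, and set
$$u=y',\qquad g=y'',\qquad e=\chi_{[0,\lambda]}(y).$$
Then $g+u=y=x+Tu$. Since $\tau(Tu)\le\tau(u)<\infty$, taking traces gives $\tau(g)\le\tau(x)$. The bound on $\tau(e^\perp)$ follows from $\lambda e^\perp\le g$. Finally, $e(Tu)e\le eye\le\lambda e$. ∎

## 4. Maximal inequalities

### 4.1. Weak type inequalities

Fix $\delta>0$ and an integer $N\ge1$. Put $r_k=4^k\delta$ and
$$T=\sum_{k=1}^N2^{-k}A_{r_k},\qquad\varphi_n(s)=\Big(1-\frac{|s|}{r_n}\Big)_+,\qquad\Phi_n=\frac{\alpha(\varphi_n)}{m(B_{r_n})}.$$
The weights in $T$ sum to $1-2^{-N}$, so Lemma 3.1 applies to $T$.

**Lemma 4.1.** *For $u\in L_2^+$ and $1\le n\le N$, we have $\Phi_n(u-Tu)\le3Tu$.*

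*Proof.* Let $k\le n$ and $t\in B_{r_k}$. Then
$$\varphi_n(s)-\varphi_n(st^{-1})\le4^{k-n}\chi_{B_{r_n}}(s),\qquad s\in G.$$
On $B_{r_n}$ this follows from $|st^{-1}|\le|s|+r_k$. Outside $B_{r_n}$ the left side is nonpositive. By (2.1), $\Phi_n(u-\alpha_tu)\le4^{k-n}A_{r_n}u$. Averaging over $t\in B_{r_k}$ gives
$$\Phi_n(u-A_{r_k}u)\le4^{k-n}A_{r_n}u.$$

Dropping the terms of $T$ with $k>n$, we have
$$u-Tu\le\sum_{k=1}^n2^{-k}(u-A_{r_k}u)+2^{-n}u.$$
Apply the positive map $\Phi_n$ and use $\Phi_nu\le A_{r_n}u$:
$$\Phi_n(u-Tu)\le\Big(\sum_{k=1}^n2^{-k}4^{k-n}+2^{-n}\Big)A_{r_n}u\le3\cdot2^{-n}A_{r_n}u\le3Tu.\qquad∎$$

*Proof of the weak type inequality in Theorem 1.1.* First let $x\in L_1^+\cap\mathcal M$, and take $g,u,e$ from Lemma 3.1. By Lemma 4.1,
$$\Phi_nx=\Phi_ng+\Phi_n(u-Tu)\le\lambda+3Tu,$$
so $e(\Phi_nx)e\le4\lambda e$ for $1\le n\le N$. If $r_n/8\le r\le r_n/2$, then $\chi_{B_r}\le2\varphi_n$ and $m(B_{r_n})\le K^3m(B_r)$. Hence $A_rx\le2K^3\Phi_nx$. We have shown that
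$$\tau(e^\perp)\le\frac{\|x\|_1}{\lambda},\qquad e(A_rx)e\le8K^3\lambda e\quad\text{for }\ \frac\delta2\le r\le\frac{4^N\delta}2. \tag{4.1}$$

A routine weak limit, as in [9, Lemma 3.2], removes the restrictions on $x$ and $r$. Let $x\in L_1^+$ and $x_j=\min(x,j)$. Let $e_j$ be the projection in (4.1) for $x_j$, with $\delta=4^{-j}$ and $N=2j$. Let $h$ be a w\*-cluster point of $(e_j)$. Then $0\le h\le1$, and $\tau(1-h)\le\|x\|_1/\lambda$ by normality of $\tau$.

Fix $i$ and $r$. For all large $j$ we have $x_i\le x_j$ and hence $\|(A_rx_i)^{1/2}e_j\|_\infty^2\le8K^3\lambda$. The same bound then holds with $h$ in place of $e_j$. The projection $e=\chi_{[1/2,1]}(h)$ satisfies $e^\perp\le2(1-h)$, and $e=hb$ for some $b$ with $\|b\|_\infty\le2$. Therefore
$$\tau(e^\perp)\le2\|x\|_1/\lambda,\qquad e(A_rx_i)e\le32K^3\lambda e\quad\text{for all }i,r.$$
Since $x_i\to x$ in $L_1$, the last inequality holds for $x$. Rescaling $\lambda$ gives the constant $64K^3$. ∎

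### 4.2. Strong type inequalities

The next lemma, applied to $(A_r)$, completes the proof of Theorem 1.1(1). It is a case of the interpolation theorem of Junge and Xu [13, Theorem 3.1]. The proof follows Dirksen's idea [7] of treating projections first.

**Lemma 4.2.** *Let $1<p<\infty$. Let $(S_i)$ be positive linear maps on $L_1+\mathcal M$, each bounded on $L_p$, with $S_i1\le1$. If $(S_i)$ is of weak type $(1,1)$ with constant $C$, then it is of strong type $(p,p)$ with constant $c_pC^{1/p}$, where $c_p$ depends only on $p$.*

*Proof.* Let $f$ be a projection of finite trace. For $k\ge1$, choose a projection $q_k$ with $q_k(S_if)q_k\le2^{-k}$ for all $i$ and $\tau(q_k^\perp)\le C2^k\tau(f)$. Put $e_0=1$, $e_k=q_1\wedge\dots\wedge q_k$ and $d_k(f)=e_k-e_{k+1}$. For $k\ge0$,
$$\tau(d_k(f))\le C2^{k+2}\tau(f),\qquad\|(S_if)^{1/2}e_k\|_\infty\le2^{-k/2}.$$
In particular $(S_if)^{1/2}$ vanishes on $\bigwedge_ke_k$. So for every vector $\xi$,
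$$\|(S_if)^{1/2}\xi\|\le\sum_{k\ge0}2^{-k/2}\|d_k(f)\xi\|.$$
With $\theta=2^{-(p-1)/(2p)}$, the Cauchy–Schwarz inequality gives
$$S_if\le\sum_{k\ge0}w_kd_k(f),\qquad w_k=(1-\theta)^{-1}(2\theta)^{-k}. \tag{4.2}$$

Now let $x\in L_p^+$ and $f_j=\chi_{[2^{j-1},2^j)}(x)$ for $j\in\mathbb Z$, so that $x\le\sum_j2^jf_j\le2x$. Put $z_k=\sum_j2^jd_k(f_j)$, and let $z$ be a finite partial sum of this series. Suppose that $2^l\le t<2^{l+1}$. The terms of $z$ with $j<l$ add up to an operator of norm at most $t$. The other terms are supported under $\bigvee_{j\ge l}d_k(f_j)$. Hence
$$n_z(t)\le\sum_{j\ge l}\tau(d_k(f_j))\le C2^{k+2}\,n_x(t/4).$$
Integrating shows that $z_k$ converges in $L_p$, with $\|z_k\|_p\le4(C2^{k+2})^{1/p}\|x\|_p$.

By (4.2), $a=\sum_kw_kz_k$ dominates every $S_ix$. Since $\sum_kw_k2^{k/p}=(1-\theta)^{-2}$, we get $\|a\|_p\le16(1-\theta)^{-2}C^{1/p}\|x\|_p$. ∎

## 5. Individual ergodic theorems

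### 5.1. Almost uniform convergence

Assume (1.1) and (1.2). Let $P$ be the orthogonal projection of $L_2$ onto the space $\mathcal F$ of invariant vectors. Since $\alpha$ is unitary on $L_2$, the space
$$\mathcal D=\mathcal F+\operatorname{span}\{y-\alpha_ty:\ t\in G,\ y\in L_2\cap\mathcal M\}$$
is dense in $L_2$, and $P$ vanishes on the second summand. By (2.1),
$$A_r(y-\alpha_ty)=\frac{\alpha(\chi_{B_r}-\chi_{B_rt})\,y}{m(B_r)}. \tag{5.1}$$
So (1.2) shows that, for $x\in\mathcal D$, $A_rx-Px\to0$ in both $\|\cdot\|_2$ and $\|\cdot\|_\infty$.

It follows that $A_r\to P$ strongly on $L_2$. By lower semicontinuity, $\|Px\|_p\le\|x\|_p$ for $x\in L_1\cap\mathcal M$. Thus $P$ extends from $L_1\cap\mathcal M$ to a contraction of each $L_p$, $1\le p<\infty$.

**Lemma 5.1.** *Let $1\le p<\infty$, $z=z^*\in L_p$ and $\lambda>0$. There is a projection $e$ with $\tau(e^\perp)\le65K^3\lambda^{-p}\|z\|_p^p$ and*
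$$\sup_r\|e(A_rz-Pz)e\|_\infty\le3\lambda.$$
*If $p\ge2$, then also $\sup_r\|(A_rz-Pz)e\|_\infty\le3\lambda$.*

*Proof.* Put $w=\lambda^{-p}|z|^p\in L_1^+$. By Theorem 1.1(1), there is a projection $q$ with $\tau(q^\perp)\le64K^3\|w\|_1$ and $q(A_rw)q\le q$ for all $r$. Functional calculus gives $\pm z\le\lambda(1+w)$, so $\|q(A_rz)q\|_\infty\le2\lambda$.

If $p\ge2$, we also have $z^2\le\lambda^2(1+w)$. Moreover $(A_rz)^2\le A_r(z^2)$, since the difference is the mean of $(\alpha_sz-A_rz)^2$ over $B_r$. Hence $\|(A_rz)q\|_\infty^2\le2\lambda^2$.

Take $e=q\wedge\chi_{[0,\lambda]}(|Pz|)$. Then $\|(Pz)e\|_\infty\le\lambda$, and Chebyshev's inequality gives the trace bound. ∎

*Proof of Theorem 1.1(2).* Let $\mathcal C_p$ be the linear space of those $x\in L_p$ for which $A_rx\to Px$, a.u. if $p\ge2$ and b.a.u. if $p<2$. We claim that an $L_p$-limit $x$ of self-adjoint elements of $\mathcal C_p$ lies in $\mathcal C_p$.

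Given $\varepsilon>0$, choose self-adjoint $x_k\in\mathcal C_p$ with $65K^3k^p\|x-x_k\|_p^p<2^{-k}\varepsilon$ for $k\ge1$. Let $e_k$ be the projection of Lemma 5.1 for $z=x-x_k$ and $\lambda=1/k$. Let $f_k$ be a projection that witnesses the convergence for $x_k$, with $\tau(f_k^\perp)<2^{-k}\varepsilon$. Then $e=\bigwedge_k(e_k\wedge f_k)$ satisfies $\tau(e^\perp)<2\varepsilon$ and
$$\limsup_{r\to\infty}\|e(A_rx-Px)e\|_\infty\le3/k\qquad\text{for every }k.$$
For $p\ge2$ the same holds without the left factor $e$. This proves the claim.

The space $\mathcal D\subset\mathcal C_2$ is dense in $L_2$ and closed under adjoints, so $\mathcal C_2=L_2$. In particular $L_1\cap\mathcal M\subset\mathcal C_p$ for every $p$. A second use of the claim gives $\mathcal C_p=L_p$. ∎

### 5.2. The range $1\le p<2$

The matrices and lacunary unitaries below are essentially those of [11]. Allowing an infinite trace shortens the verification.

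*Proof of Proposition 1.2.* Let $N$ run through $2,4,8,\dots$. Put $\mathcal M=\prod_NM_N(\mathbb C)$ and $\tau=\sum_NN^{-1}\mathrm{Tr}_N$. Let $x=(x_N)$, where every entry of $x_N$ equals $N^{-1/2}$. Then $x_N$ is $N^{1/2}$ times a rank one projection, so
$$\|x\|_p^p=\sum_NN^{p/2-1}<\infty,\qquad p<2.$$

Let $\mathbb Z$ act on the $N$th block by conjugation with powers of $\operatorname{diag}(\exp(iL^{-2j}))_{j=1}^N$. The integer $L=L_N\ge N$ is chosen below. The map $A_n$ multiplies the $(j,k)$ entry by $D_n(L^{-2j}-L^{-2k})$, where $D_n(\theta)=\frac1{2n+1}\sum_{|v|\le n}\exp(iv\theta)$. We have
$$|1-D_n(\theta)|\le n|\theta|,\qquad|D_n(\theta)|\le\frac{\pi}{n|\theta|}\qquad(0<|\theta|\le\pi).$$
Take $n_l=L^{2l-1}$ and let $L\to\infty$. For $j\ne k$, the multiplier of $A_{n_l}$ tends to $1$ if $\min(j,k)\ge l$, and to $0$ otherwise. In terms of the matrix units $E_{jk}$, this gives
$$(A_{n_l}-A_{n_{l+1}})x_N\longrightarrow h_l:=N^{-1/2}\sum_{k>l}(E_{lk}+E_{kl}).$$
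Fix $L_N$ so large that the error has norm at most $1/4$ for every $l\le N/2$.

Let $e=(e_N)$ be any projection with $\tau(e^\perp)<1/4$, and let $(\xi_j)$ be the standard basis of $\mathbb C^N$. Since $\sum_j\|e_N^\perp\xi_j\|^2<N/4$, some $l\le N/2$ satisfies $\|e_N\xi_l\|^2\ge1/2$. The matrix $h_l$ sends the unit vector $(N-l)^{-1/2}\sum_{k>l}\xi_k$ to $(1-l/N)^{1/2}\xi_l$. Therefore $\|h_le_N\|=\|e_Nh_l\|\ge1/2$, and
$$\|(A_{n_l}x-A_{n_{l+1}}x)e\|_\infty\ge1/4.$$
Here $n_{l+1}>n_l\ge N$, and $N$ is arbitrarily large. So $(A_nx)$ does not converge a.u. ∎

### 5.3. Actions on one fixed $L_p$-space

This subsection is not needed for Theorem 1.1. Let $\alpha$ be as in Theorem 1.3, and put $\kappa=\sup_s\|\alpha_s\|$. We use Calderón's transference argument, as in [10, Section 3], with doubling in place of amenability.

**Lemma 5.2.** *Let $\varepsilon>0$, and let $(\psi_i)_{i\in I}$ satisfy $0\le\psi_i\le K\chi_{B_{\rho_i}}/m(B_{\rho_i})$ for some radii $\rho_i$, and $\|\psi_i\|_1\le\varepsilon$. Then $(\alpha(\psi_i))_{i\in I}$ is of strong type $(p,p)$ with constant $c\,\varepsilon^{1-1/p}$, where $c$ depends only on $p,K,\kappa$.*

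*Proof.* Let $G$ act on $L_\infty(G)\bar\otimes\mathcal M$ by the trace-preserving automorphisms $(\beta_tF)(s)=F(st)$. By Theorem 1.1(1), the subunital maps $\varepsilon^{-1}\beta(\psi_i)$ are of weak type $(1,1)$ with constant $64K^4/\varepsilon$. By Lemma 4.2, $(\beta(\psi_i))$ is of strong type $(p,p)$ with constant $c'=c_p(64K^4)^{1/p}\varepsilon^{1-1/p}$.

Let $x\in L_p^+$, let $J\subset I$ be finite, and put $R=\max_{i\in J}\rho_i$ and $F(s)=\chi_{B_{2R}}(s)\alpha_sx$. Choose $H$ dominating all $\beta(\psi_i)F$, with $\|H\|_p\le c'\|F\|_p$. For almost every $s\in B_R$ and all $i\in J$,
$$\alpha_s\,\alpha(\psi_i)x=(\beta(\psi_i)F)(s)\le H(s).$$
Pick such an $s$ with $\|H(s)\|_p^p\le\|H\|_p^p/m(B_R)$. Then $a_J=\alpha_{s^{-1}}H(s)$ dominates $\alpha(\psi_i)x$ for $i\in J$, and $\|a_J\|_p\le c'\kappa^2K^{1/p}\|x\|_p$ by (1.1). A weak cluster point of the net $(a_J)$ in the reflexive space $L_p$ dominates the whole family. ∎

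*Proof of Theorem 1.3.* The strong type inequality is Lemma 5.2 with $\varepsilon=1$.

Assume (1.2), and let $x\in L_p^+$. By the Ryll-Nardzewski theorem [17], for a bounded group of operators on a reflexive space, the closed convex hull of each orbit contains a fixed point. Let $\bar x$ be such a point for the orbit of $x$. Then $x-\bar x=v+z$, where $v$ is a finite convex combination of elements $x-\alpha_tx$, and $z=z^*$ has arbitrarily small norm.

For each of these $t$, put $\psi_r=\chi_{B_r\triangle B_rt}/m(B_r)$. By (5.1), $\pm A_r(x-\alpha_tx)\le\alpha(\psi_r)x$. For $r\ge|t|$ we have $\psi_r\le K\chi_{B_{2r}}/m(B_{2r})$, and $\|\psi_r\|_1\to0$ by (1.2). Also $\pm A_rz\le A_r|z|$.

Fix $\eta>0$. Applying Lemma 5.2 to these two bounds, we find for each $k\ge1$ a radius $R_k$ and an element $a_k\in L_p^+$ with
$$k^p\|a_k\|_p^p<2^{-k}\eta,\qquad\pm(A_rx-\bar x)\le a_k\quad(r\ge R_k).$$
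The projection $e=\bigwedge_k\chi_{[0,1/k]}(a_k)$ satisfies $\tau(e^\perp)<\eta$, and $\|e(A_rx-\bar x)e\|_\infty\le1/k$ for $r\ge R_k$. The general case follows by linearity. ∎

**Remark 5.3.** All the proofs remain valid when only radii $r\ge1$ are considered: take $\delta=2$ and $N=j$ in Section 4.1. Let $G$ have polynomial growth, and let $V$ be a compact symmetric generating neighbourhood of the identity. By [1, Theorem 1.1], $m(V^n)/n^D$ has a finite positive limit for some $D$. This gives (1.1) for $r\ge1$, and (1.2), for the word metric, whose balls are the sets $V^n$. Theorems 1.1 and 1.3 therefore yield [10, Theorem 1.2], with the same correction for $p<2$.
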